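# Modular subgroups and modular flats: a proof by counting letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanasiadis and Roichman proved that every coset of a parabolic subgroup of a finite Coxeter group has a minimum in the absolute order if and only if the corresponding flat is modular. We prove each implication in one paragraph, from the classical fact that a product of reflections is reduced exactly when its roots are linearly independent. We also extend the characterization to arbitrary subgroups, which answers a question of theirs.

## 1. Introduction

Let $W$ be a Coxeter group with identity $e$ and set of reflections $T$. Let $\ell(w)$ be the least number of reflections with product $w$. This function is invariant under conjugation and inversion. The *absolute order* is defined by $u\le v$ if $\ell(v)=\ell(u)+\ell(u^{-1}v)$. A subgroup $H$ is *modular* if every left coset of $H$ has a minimum in this order, that is, an element $u$ such that

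$$\ell(uh)=\ell(u)+\ell(h)\qquad\text{for all } h\in H. \tag{1}$$

Now let $W$ be finite, acting as a reflection group on a Euclidean space $V$, and choose a root $\alpha_t$ for each $t\in T$. A *flat* is a subspace spanned by roots. The flats form a geometric lattice ranked by dimension. The join of $Y$ and $Z$ is $Y+Z$, and their meet $Y\wedge Z$ is the span of the roots in $Y\cap Z$. A flat $Z$ is *modular* if

$$\dim(Y\wedge Z)+\dim(Y+Z)=\dim Y+\dim Z\qquad\text{for all flats } Y. \tag{2}$$

Since $Y\wedge Z\subseteq Y\cap Z$, the inequality $\le$ always holds in (2), and equality means that $Y\wedge Z=Y\cap Z$.

For a subgroup $H$, let $V_H$ be the span of $\{\alpha_t:t\in H\cap T\}$. A subgroup is *parabolic* if it is conjugate to one generated by simple reflections. As in [AR], we use the standard equivalent description (see [BI]): $H$ is generated by reflections and contains every reflection $t$ with $\alpha_t\in V_H$.

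Our purpose is to give a simpler proof of the following theorem.

**Theorem 1** (Athanasiadis–Roichman [AR, Theorem 3.9]). *A parabolic subgroup $H$ of a finite Coxeter group is modular if and only if the flat $V_H$ is modular.*

### Previous proofs

The only proofs I know are the two in [AR].

The first uses the moved spaces $\mathrm{Mov}(w)=\mathrm{im}(w-1)$. Two lemmas [AR, 3.10 and 3.11] characterize the minimum and the minimal elements of a coset. A further argument identifies $\mathrm{Mov}(w)\cap V_H$ as a moved space. Besides Carter's lemma (stated below), the proof quotes a modularity criterion from [OT] and several properties of $\mathrm{Mov}$ from [Ar, §2.4]. These include surjectivity onto flats, monotonicity, a converse to monotonicity for reflections, and a direct sum decomposition.

The second proof uses [AR, Lemma 3.11 and Proposition 3.4], a Möbius function formula from [OS], and Stanley's modular factorization theorem [St] together with its converse.

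### What is new

The proof in Section 2 works directly with the definitions (1) and (2), and its only tool is Carter's lemma. It needs no characterization of minimal or minimum elements, no separate theory of moved spaces and no results on geometric lattices.

The main simplification is in the implication from subgroups to flats. We never determine the intersection $Y\cap V_H$. Instead, the modular law (2) becomes the identity

$$|B|+|AC|=|AB|+|C|$$

for the numbers of letters in three words $A,B,C$. The other implication starts, as in [AR], from a lowest element of a coset, and reaches (1) directly. The device of concatenating reduced words and applying Carter's lemma also appears in [AR].

We also remove the hypothesis on $H$.

**Theorem 2.** *A modular subgroup of any Coxeter group $W$ is generated by reflections. If $W$ is finite, it is parabolic. Hence an arbitrary subgroup $H$ of a finite Coxeter group is modular if and only if $H$ is parabolic and $V_H$ is modular.*

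This gives a negative answer to [AR, Question 3.14], which asks whether there is a modular subgroup that is not generated by reflections. Parabolicity was known for modular subgroups of finite $W$ that are generated by reflections [AR, Proposition 3.13].

Theorem 2 is proved in Section 3. Section 4 derives the other theorem of [AR], on the subgroup $B_n$ of $S_{2n}$, by the same method. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

A *word* is a finite sequence $A$ of reflections. We write $|A|$ for its number of letters and $\langle A\rangle$ for the span of their roots, and we say that $A$ *spans* $\langle A\rangle$. A word $A$ is *reduced* if its product has length $|A|$.

**Carter's lemma** ([Ca, Lemma 3]; see also [Ar, Lemma 2.4.5]). *In a finite real reflection group, a word is reduced if and only if its roots are linearly independent.*

The appendix recalls the short standard proof. By the lemma, every flat $Y$ is spanned by a reduced word, and any such word has $\dim Y$ letters. Also, $\ell(wt)=\ell(w)\pm1$ for $t\in T$, because $\det w=(-1)^{\ell(w)}$. So if $A$ is a reduced word for $w$, then

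$$\alpha_t\in\langle A\rangle\iff At\text{ is not reduced}\iff \ell(wt)<\ell(w). \tag{3}$$

In particular, all reduced words for $w$ span the same flat.

**Proof of Theorem 1.** Put $Z=V_H$. For $h\in H$, let $B(h)$ be a shortest word for $h$ in the reflections of $H$. Its roots lie in $Z$, and they are independent by Carter's lemma for $H$. So $B(h)$ is also reduced in $W$.

*Suppose that $Z$ is modular.* Let $u$ be a shortest element of a given coset, and let $A$ be a reduced word for $u$. If $\alpha_t\in Z$, then $t\in H$, so $\ell(ut)\ge\ell(u)$, and (3) gives $\alpha_t\notin\langle A\rangle$. Thus $\langle A\rangle\wedge Z=0$, and so $\langle A\rangle\cap Z=0$ by modularity. For every $h\in H$, the word $A\,B(h)$ therefore has independent roots and is reduced. This is (1).

*Suppose that $H$ is modular.* Given a flat $Y$, let $w$ be the product of a reduced word spanning $Y$. Write $w=uh$, where $u$ is the minimum of $wH$. Let $A$ be a reduced word for $u$, let $B=B(h)$, and let $C$ be a reduced word spanning $Z$. The products of $B$ and $C$ lie in $H$, so $AB$ and $AC$ are reduced by (1). As a reduced word for $w$, the word $AB$ spans $Y$. Hence $B$ gives independent roots in $Y\wedge Z$, and $AC$ gives independent roots in $Y+Z$. Therefore

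$$\dim(Y\wedge Z)+\dim(Y+Z)\ \ge\ |B|+|AC|\ =\ |AB|+|C|\ =\ \dim Y+\dim Z.$$

The reverse inequality always holds, so this is (2). ∎

## 3. Proof of Theorem 2

In metric terms, (1) says that $H$ is a gated subset of the Cayley graph of $(W,T)$. The first step below is an instance of the principle that gated sets are convex [DS].

Let $H$ be modular and let $t\in T\setminus H$. The minimum of $tH$ lies below $t$, so it is $e$ or $t$. Since $e\notin tH$, it is $t$. Thus

$$\ell(th)=\ell(h)+1\qquad\text{for all } t\in T\setminus H,\ h\in H. \tag{4}$$

Let $h\in H$ with $h\ne e$, and let $t$ be the first letter of a reduced word for $h$. Then $\ell(th)<\ell(h)$, so $t\in H$ by (4). By induction on $\ell(h)$, the group $H$ is generated by reflections.

Now let $W$ be finite. Choose a word $C$ in the reflections of $H$ whose roots form a basis of $V_H$, and let $c\in H$ be its product. If $\alpha_t\in V_H$, then Carter's lemma shows that $C$ is reduced and $tC$ is not. So $\ell(tc)\le\ell(c)$, and $t\in H$ by (4). Hence $H$ is parabolic. The last assertion of the theorem now follows from Theorem 1. ∎

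## 4. The hyperoctahedral subgroup of $S_{2n}$

Let $B_n\subseteq S_{2n}$ be the centralizer of $x_0=(1\;2)(3\;4)\cdots(2n-1\;\,2n)$. For a finite Coxeter group $G$, put $G(q)=\sum_{g\in G}q^{\ell_G(g)}$, where $\ell_G$ is the length with respect to the reflections of $G$ itself. Let $X=S_{2n}/B_n$, and for $x\in X$ let $m(x)$ be the least length in $S_{2n}$ of an element of the coset $x$.

**Theorem 3** ([AR, Theorem 4.3]). *For $n\ge2$, the subgroup $B_n$ of $S_{2n}$ is not modular, but it is quasi-modular, meaning that*

$$S_{2n}(q)=B_n(q)\sum_{x\in X}q^{m(x)}.$$

The proof in [AR] uses a poset isomorphism between perfect matchings and balanced signed permutations. The sum can also be evaluated by combining Jennings's distance formula for matchings [Je] with the enumeration of matchings by cycles, as in [ZJ, Proposition 3]. We use the coset representatives of [ZJ], and replace the analysis of cycles by one application of Carter's lemma.

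**Proof.** The transpositions in $B_n$ generate a subgroup of order $2^n<2^nn!=|B_n|$. So $B_n$ is not modular, by Theorem 2.

Identify the coset $wB_n$ with the fixed-point-free involution $wx_0w^{-1}$. Each such involution $x$ has a unique expression

$$x=wx_0w^{-1},\qquad w=r_n\cdots r_1,\qquad r_i\in\{e\}\cup\{(j\;\,2i-1):1\le j\le 2i-2\}.$$

Indeed, $r_n$ must carry $x(2n)$ to $2n-1$, which determines it. Then $r_nxr_n$ restricts to a fixed-point-free involution of $\{1,\dots,2n-2\}$, and induction applies.

Suppose that exactly $k$ of the $r_i$ differ from $e$, so that $m(x)\le k$. Conjugation by $x_0$ sends $(j\;\,2i-1)$ to $(x_0(j)\;\,2i)$. Hence $xx_0=w\cdot x_0w^{-1}x_0$ is a product of $2k$ transpositions whose larger entries are all distinct. Their roots form a triangular system, so $\ell(xx_0)=2k$ by Carter's lemma. For any $v$ with $x=vx_0v^{-1}$, we get

$$2k=\ell(v\cdot x_0v^{-1}x_0)\le2\ell(v).$$

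Thus $m(x)=k$, and

$$\sum_{x\in X}q^{m(x)}=\prod_{i=1}^n\bigl(1+(2i-2)q\bigr).$$

The theorem follows from the classical formulas $S_{2n}(q)=\prod_{j=1}^{2n-1}(1+jq)$ and $B_n(q)=\prod_{i=1}^n(1+(2i-1)q)$; see [Hu, §3.9]. ∎

## Appendix: the standard proof of Carter's lemma

This argument is essentially Carter's. It uses one basic fact about finite reflection groups: a vector lying on no reflecting hyperplane has trivial stabilizer [Hu, §1.12].

Let $F(w)$ be the fixed space of $w$ and $d(w)$ its codimension. If $A=(t_1,\dots,t_k)$ is a word for $w$, then $\langle A\rangle^\perp\subseteq F(w)$. So $d(w)\le\dim\langle A\rangle\le k$, and in particular $d(w)\le\ell(w)$.

*Independent roots give a reduced word.* If $wx=x$, then $t_1x-x=t_2\cdots t_kx-x$. This vector lies both in $\mathbb R\alpha_{t_1}$ and in the span of the other roots, so it is zero. By induction on $k$, every $t_i$ fixes $x$. Hence $F(w)=\langle A\rangle^\perp$, and $k=d(w)\le\ell(w)$.

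*Dependent roots give a non-reduced word.* Here $d(w)<k$, so it suffices to prove $\ell(w)\le d(w)$ for all $w$. We use induction on $d(w)$, the case $w=e$ being clear.

If $w\ne e$, then $F(w)$ is covered by the finitely many reflecting hyperplanes, so it lies in one of them, say $\alpha_t^\perp$. Since $w$ is orthogonal, $\alpha_t\in F(w)^\perp=\mathrm{im}(w-1)$. Write $\alpha_t=wx-x$. The vectors $x$ and $wx$ have equal norm, so $t$ exchanges them. Thus $tw$ fixes both $F(w)$ and the vector $x\notin F(w)$. Hence $d(tw)<d(w)$, and

$$\ell(w)\le\ell(tw)+1\le d(tw)+1\le d(w).\qquad\blacksquare$$
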